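# On the Ground State of the Lattice Model with Inverse-Square Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice $SU(n)$ t-J model of Ha and Haldane has Jastrow-product eigenstates at every positive integer coupling $l$. Away from the integrable point $l=1$, the evidence that these include the ground state has been numerical. We give a proof for the fermionic model $l=2$. It holds for every $n$, for every spin polarization, and on finite rings, at densities up to three fifths of the limiting density of the Jastrow construction. In an energy window above the ground state, whose width stays finite in the thermodynamic limit, the lattice and continuum spectra coincide exactly, with multiplicities. The proof uses a closed set of equations for the amplitudes that measure the failure of a lattice state to have a Jastrow factor.

## I. Introduction

This paper determines the ground state and the complete low energy spectrum of an inverse-square t-J model for which no full solution is known. Ha and Haldane [1] generalized Sutherland's model [2] to particles with $SU(n)$ spin. Following Haldane and Shastry [3], they put it on a lattice at integer coupling $l$. They constructed Jastrow eigenstates of both versions, and identified them with the ground state and low excitations on the basis of small diagonalizations.

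Kato and Kuramoto [4] proved the ground state claim in the continuum. Their strong coupling limit also covers the supersymmetric lattice models, including $l=1$, but it does not reach $l\ge2$. Tu, Nielsen, Cirac and Sierra [5] wrote a related one-component Hamiltonian as a difference of positive operators and confirmed its ground state numerically. For $n=2$, Hackenbroich and Tu [6] obtained a parent Hamiltonian that differs from that of ref. [1] by a term breaking time reversal. They also observed that the low levels of the original model obey a generalized exclusion rule. To our knowledge, the ground state claim has not been proved for any $l\ge2$ at nonzero density.

The difficulty is that most lattice states have no Jastrow factor, and one must show that none of them lies low in energy. We do this for $l=2$. The argument is guided by the integrable case, where the Yangian highest weight states are polynomials with a Jastrow factor [7]. Here an inequality takes the place of the symmetry.

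## II. The SU(n) t-J Model

Consider $N$ particles on a ring of $L$ sites. Put $\epsilon=\pi/L$, $z=e^{2i\epsilon x}$, and

$$t(x)=\epsilon\cot\epsilon x,\qquad v(x)=\frac{\epsilon^2}{\sin^2\epsilon x}=t(x)^2+\epsilon^2\qquad(x\ne0 \bmod L),$$

with $t(0)=v(0)=0$. Note that $|t|\le1$ on the lattice. Define

$$(Tf)(x)=\sum_{x'}v(x-x')f(x'),\qquad(\tau f)(x)=\sum_{x'}t(x-x')f(x').$$

Let $k$ act on $z^m$, for $0\le m<L$, as multiplication by $2\epsilon m-\pi$. The standard finite Fourier sums give

$$T=\tfrac12k^2-\left(\tfrac12\pi^2-s\right),\qquad s=\sum_xv(x).$$

They also give $\tau z^m=ik\,z^m$ for $m\ne0$, and $\tau1=0$. Apart from the constant $N(\pi^2/2-s)$, the lattice Hamiltonian of ref. [1] is therefore

$$H=\mathcal P\Big[\tfrac12\sum_ik_i^2+\sum_{i<j}l(l+P_{ij})\,v(x_i-x_j)\Big]\mathcal P.\tag{2.1}$$

Here $P_{ij}$ exchanges spins and $\mathcal P$ removes multiply occupied sites. The particles are fermions for even $l$ and bosons for odd $l$. A sector $\{M\}$ has $M_\sigma$ particles of spin $\sigma=1,\dots,n$, and we write $M=\max_\sigma M_\sigma$.

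The Jastrow states of ref. [1] are

$$\Psi_J=\Delta^lF_J,\qquad\Delta=\prod_{i<j}(z_i-z_j),\tag{2.2}$$

where $F_J$ is the Slater determinant in which spin $\sigma$ occupies $z^{J_\sigma},\dots,z^{J_\sigma+M_\sigma-1}$. For $l=2$, that construction requires $2N+M\le L+3$.

By a *configuration* we mean numbers $\kappa_1>\dots>\kappa_N$ in $\mathbb Z+L/2$, with spins $\sigma_1,\dots,\sigma_N$, such that

$$\kappa_i-\kappa_{i+1}\ge l,\qquad\text{and }\sigma_i<\sigma_{i+1}\text{ whenever equality holds.}$$

Its energy is $2\epsilon^2\sum_i\kappa_i^2$. Counted once for each configuration, these are the levels of the continuum model [4], periodic for even $L$ and antiperiodic for odd $L$. We call them the *continuum levels*, and denote the lowest one in a sector by $\mathcal E\{M\}$.

*Theorem 1:* Let $l=2$, and suppose that

$$k_*\equiv\frac{\pi(2N+M+1)}{L}\le\frac{3\pi}{5}.\tag{2.3}$$

Then the ground state energy of $H$ in the sector $\{M\}$ is $\mathcal E\{M\}$. It is attained by the Jastrow state with

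$$J_\sigma=\lfloor L/2\rfloor-\lfloor(M_\sigma-1)/2\rfloor-N+1.\tag{2.4}$$

Moreover, in the range

$$E\le\mathcal E\{M\}+\frac{9\pi^2}{25}-k_*^2,\tag{2.5}$$

the eigenvalues of $H$ in this sector are exactly the continuum levels, with the same multiplicities.

The proof occupies the next two sections.

## III. Polynomial States

Every lattice wave function is the restriction of a unique spin-valued polynomial with exponents between $0$ and $L-1$. Let $\mathcal D$ consist of the states whose polynomial is divisible by $\Delta^l$ and has all exponents between $1$ and $L-1$. Combining the lattice argument of refs. [1,3] with the triangularity of refs. [2,4] gives the following two statements.

*Theorem 2:* For $l\ge2$, the space $\mathcal D$ is invariant under $H$. The eigenvalues of $H$ on it are the energies of the configurations with all $|\kappa_i|<L/2$.

*Theorem 3:* Let $l=2$.

(i) If the state (2.2) with currents (2.4) belongs to $\mathcal D$, it is an eigenstate with energy $\mathcal E\{M\}$.

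(ii) If $\{M'\}$ is obtained from $\{M\}$ by removing any one particle, then

$$\mathcal E\{M\}-\mathcal E\{M'\}\le\tfrac12k_*^2.\tag{3.1}$$

We include the proofs in Appendices A and B.

Deleting the first or the last entry $\kappa$ of a configuration leaves a configuration. If the original energy satisfies (2.5), then (3.1) gives

$$2\epsilon^2\kappa^2\le\frac{9\pi^2}{25}-\frac{k_*^2}{2}<\frac{\pi^2}{2},$$

so $|\kappa|<L/2$. Hence every continuum level in the range (2.5) occurs in $\mathcal D$. Under (2.3) this includes the state (2.4). It remains to show that every eigenstate in this range belongs to $\mathcal D$.

## IV. Contact Amplitudes

From now on $l=2$ and $H\psi=E\psi$. For $j\ge2$ define

$$u=\sum_{x_1}\psi,\qquad a_j=\sum_{x_1}t(x_1-x_j)\psi,\qquad b_j=\sum_{x_1}v(x_1-x_j)\psi,\qquad\beta_j=(1+P_{1j})b_j.$$

These are functions of $x_2,\dots,x_N$ that carry all $N$ spin indices. They vanish when two of their arguments coincide. For $n=1$, the amplitudes $u$ and $a_j$ correspond to the annihilators $\Upsilon$ and $\Gamma$ of ref. [5].

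Write $a=a_2$, $b=b_2$, $\beta=\beta_2$ and $y=x_2$. For $j\ge3$ put $t_j=t(y-x_j)$ and $v_j=v(y-x_j)$. Let $K_j$ exchange the coordinates $y$ and $x_j$, and let $X_j=-K_jP_{2j}$. The antisymmetry of $\psi$ gives $a_j=X_ja$ and $\beta_j=X_j\beta$. Finally define

$$\begin{aligned}
A_j&=2(2+P_{2j})+2(2+P_{1j})(1-X_j),\\
B_j&=8+2P_{1j}+2P_{2j}+3(1+P_{12})X_j,\\
G_j&=4(1+P_{12})(2+P_{1j})(1-X_j).
\end{aligned}$$

The hopping and the interaction each generate amplitudes with more singular kernels. These cancel, much as the "unwanted" terms of ref. [1] do, but here the cancellation holds for every eigenstate.

*Theorem 4:* For distinct $x_2,\dots,x_N$,

$$Ea=\left(\tfrac12\pi^2+\tfrac12k_2^2+H''\right)a+\sum_{j\ge3}v_jA_ja+\tau_2\beta-3\sum_{j\ge3}t_j\beta_j,\tag{4.1}$$

$$E\beta=\left(\pi^2+4\epsilon^2+H''\right)\beta+\sum_{j\ge3}v_jB_j\beta-\sum_{j\ge3}v_jt_jG_ja,\tag{4.2}$$

$$Eu=\left(\tfrac12\pi^2+H'\right)u+3\sum_{j\ge2}\beta_j.\tag{4.3}$$

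Here $H'$ is the Hamiltonian (2.1) of particles $2,\dots,N$, and $H''$ is that of particles $3,\dots,N$.

The constants $\pi^2/2$ and $\pi^2$ suggest that a nonzero amplitude costs a zone boundary energy. To prove this we must control the sums over $j$ for all positions of the other particles, however crowded.

*Theorem 5:* Let $V=\sum_{j\ge3}v_j$. Then

$$\mathrm{Re}\sum_{j\ge3}\Big[\langle a,v_jA_ja\rangle+0.3\,\langle\beta,v_jB_j\beta-v_jt_jG_ja\rangle\Big]\ge1.7\langle a,Va\rangle+0.9\langle\beta,V\beta\rangle,\tag{4.4}$$

$$\Big|\Big\langle a,\sum_{j\ge3}t_j\beta_j\Big\rangle\Big|\le\sqrt3\,\|V^{1/4}a\|\,\|V^{1/4}\beta\|.\tag{4.5}$$

Theorems 4 and 5 are proved in Appendices C and D. All decimals denote exact rational numbers.

We now prove Theorem 1 by induction on $N$. (Induction on particle number has also been used for quantum Hall Hamiltonians [8].) The cases $N=0,1$ are immediate.

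Removing particles preserves (2.3). By the induction hypothesis, the sectors with one or two particles removed therefore have their continuum ground state energies. For fixed $y,\sigma_1,\sigma_2$, the functions $a$ and $\beta$ are states in a sector with two particles removed. Applying (3.1) twice gives

$$\langle f,H''f\rangle\ge\left(\mathcal E\{M\}-k_*^2\right)\|f\|^2,\qquad f=a,\beta.\tag{4.6}$$

Let $E$ satisfy (2.5). Take the inner product of (4.1) with $a$ and that of (4.2) with $0.3\beta$, and add the real parts. Since $\|\tau_2a\|\le\|k_2a\|$,

$$\tfrac12\|k_2a\|^2+\mathrm{Re}\langle a,\tau_2\beta\rangle\ge-\tfrac12\|\beta\|^2.$$

Using (4.4)–(4.6) and dropping the positive term $4\epsilon^2$, we find

$$0\ge\Big\langle a,\Big(\frac{7\pi^2}{50}+1.7V\Big)a\Big\rangle+\Big\langle\beta,\Big(\frac{24\pi^2}{125}-\frac12+0.9V\Big)\beta\Big\rangle-3\sqrt3\,\|V^{1/4}a\|\,\|V^{1/4}\beta\|.$$

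Comparison of discriminants shows that

$$3\sqrt3\,pq\le3.05p^2+2.22q^2,\qquad3.05\sqrt V\le1.37+1.7V,\qquad2.22\sqrt V\le1.38+0.9V.$$

Consequently

$$0\ge\Big(\frac{7\pi^2}{50}-1.37\Big)\|a\|^2+\Big(\frac{24\pi^2}{125}-1.88\Big)\|\beta\|^2.$$

Both coefficients exceed $0.01$. Hence $a=\beta=0$, and all $\beta_j$ vanish.

If $u$ were nonzero, (4.3) and (3.1) would give $E\ge\mathcal E\{M\}+(\pi^2-k_*^2)/2$, contrary to (2.5). Thus $u=0$, and the polynomial $\Psi$ of $\psi$ has no zero exponents.

We can therefore replace $\tau$ by $ik$ on $\Psi$. At lattice points with $x_1=x_2$ we then have

$$\Psi=0,\qquad k_1\Psi=ia=0,\qquad(k_1^2-k_2^2)\Psi=2\beta=0,$$

and $k_2\Psi=0$ by antisymmetry. Fix lattice values of $z_3,\dots,z_N$, and restrict $\Psi$ and $(k_1-k_2)\Psi$ to $z_1=z_2=z$. On these restrictions $k_1+k_2$ acts as $2\epsilon z\,d/dz-2\pi$. Both restrictions thus have double zeros at all $L$ roots of unity. Their degrees are at most $2L-2$, so they vanish identically.

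The degree in each remaining variable is less than $L$, so this holds for all $z_3,\dots,z_N$. Hence $(z_1-z_2)^2$ divides $\Psi$, and by antisymmetry so does $\Delta^2$. Therefore $\psi\in\mathcal D$. Together with Sec. III, this completes the induction and proves Theorem 1. Q.E.D.

## V. The Harmonic Fluid

Take all $M_\sigma=M$, with $M+L$ odd, and assume (2.3). The minimizing configuration of Appendix B is then unique. Its shells are closed, so the state is a singlet. Every $SU(n)$ multiplet of $N=nM$ particles has a member in this sector. The Jastrow state is therefore the nondegenerate ground state of the whole $N$-particle problem. Eq. (B1) gives its energy,

$$E_0=\frac{\pi^2N}{6L^2}\left[(2N+M)^2-4n-5\right].$$

Let $L\to\infty$ at fixed $\rho=N/L<\tfrac35\rho_{\max}$, where $\rho_{\max}=(2+1/n)^{-1}$. The width of the window (2.5) tends to

$$\pi^2\left[\frac9{25}-\frac{\rho^2}{\rho_{\max}^2}\right]>0.$$

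The window thus contains every level with excitation energy of order $1/L$. The finite-size spectrum of the lattice model is exactly that of the continuum model, with no additional low branch and no lattice corrections.

For example, raising $\kappa_1$ by one adds momentum $2\pi/L$ and energy $2\pi^2(2N+M-2)/L^2$. The raised particle can have any of the $n$ spins, which gives one charge mode and $n-1$ spin modes. They share the velocity $\pi(2+1/n)\rho$, as found from the Jastrow levels in ref. [1].

Products of two polynomials in $\mathcal D$, one of them conjugated, have only frequencies smaller than $L$ in magnitude. Summing them over a lattice coordinate is therefore the same as integrating. All reduced density matrices of the lattice ground state equal those of the continuum ground state at the lattice points, up to the gauge factors $(-1)^x$.

## VI. Conclusion

For $l=2$ and all $n$, we have proved the ground state claim of Ha and Haldane under condition (2.3). We have also found every level in a finite energy window above the ground state. No integrability of the lattice model was needed.

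Two cases remain open. The constant $3/5$ comes from our estimates, and we have not treated the densities between $\tfrac35\rho_{\max}$ and $\rho_{\max}$. For $l\ge3$ further contact amplitudes appear, and we have no analogue of Theorem 5.

## Appendix A: Proof of Theorem 2

Let $H_c$ be (2.1) without the projectors, acting on polynomials through

$$k_i=2\epsilon z_i\partial_{z_i}-\pi,\qquad v(x_i-x_j)=-\frac{4\epsilon^2z_iz_j}{(z_i-z_j)^2}.$$

Any $\Psi\in\mathcal D$ has the form $\Delta^lF$, with $F$ antisymmetric under simultaneous exchange of position and spin. Since $l\ge2$, $H_c\Psi$ is a polynomial whose exponents again lie between $1$ and $L-1$.

To see that $\Delta^l$ divides it, treat the $x_i$ as real variables and put $r=x_i-x_j$. The parts of $\Psi$ with $P_{ij}=-1$ and $P_{ij}=+1$ are $r^g$ times an even analytic function of $r$, with $g=l$ and $g=l+1$ respectively. In both cases $l(l+P_{ij})=g(g-1)$, and $-\partial_r^2+g(g-1)v(r)$ preserves this form. The other terms of $H_c$ do not lower the order of vanishing at generic points of $r=0$.

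Thus $H_c\Psi\in\mathcal D$. Since $\Psi$ and $H_c\Psi$ vanish at coincident points, $H\Psi=H_c\Psi$ on the lattice.

Order monomials lexicographically. If $F$ is a Slater determinant with exponents $\mu_1\ge\dots\ge\mu_N$, the leading exponents of $\Delta^lF$ are

$$m_i=\mu_i+l(N-i)\equiv\kappa_i+L/2.$$

List the spins in increasing order among equal $\mu_i$. This matches a basis of $\mathcal D$ with the configurations having all $|\kappa_i|<L/2$. Basis states with the same $m$ have independent leading coefficients.

For $i<j$, multiplication by $v(x_i-x_j)$ multiplies the leading monomial by a constant times $z_j/z_i$, and so lowers it. Hence $H_c$ is triangular, with diagonal entries $2\epsilon^2\sum_i\kappa_i^2$. Q.E.D.

## Appendix B: Proof of Theorem 3

Put $\nu_i=\kappa_i-(N+1-2i)$. A configuration amounts to a choice of $M_\sigma$ distinct values of $\nu$ in $\mathbb Z+L/2$ for each spin. Let $S_r$ be the sum of the $r$ largest $\nu_i$ minus the sum of the $r$ smallest. Then

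$$\sum_i\kappa_i^2=\sum_i\nu_i^2+2\sum_{r=1}^{N-1}S_r+\frac{N(N^2-1)}3.\tag{B1}$$

The currents (2.4) give each spin the $M_\sigma$ values nearest to zero, which minimizes the first term. With $\eta=\lfloor L/2\rfloor-L/2$, the $q$th largest and $q$th smallest values of spin $\sigma$ are

$$\eta+\left\lceil\frac{M_\sigma+1-2q}2\right\rceil,\qquad\eta-\left\lfloor\frac{M_\sigma+1-2q}2\right\rfloor.$$

Select the $r$ pairs $(\sigma,q)$ with the largest $M_\sigma-2q$, and let $r_\sigma$ of them have spin $\sigma$. They label both the $r$ largest and the $r$ smallest values, so $S_r=\sum_\sigma r_\sigma(M_\sigma-r_\sigma)$.

In any configuration, the sum of the $r_\sigma$ largest values of spin $\sigma$ exceeds the sum of its $r_\sigma$ smallest by at least $r_\sigma(M_\sigma-r_\sigma)$. Hence (2.4) also minimizes every $S_r$, and its energy is $\mathcal E\{M\}$.

(i) Let $m$ be the leading exponent of $\Psi_J$. Newton polytopes add under multiplication, so all exponents of $\Psi_J$ lie in the convex hull of the permutations of $m$. The same is true of $H_c\Psi_J$, because the Newton polytope of $1/v$ contains the origin.

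Suppose $(H_c-\mathcal E\{M\})\Psi_J\ne0$. Its leading exponent $m'$ is a decreasing sequence in this hull, different from $m$. By strict convexity, $\sum_i(m'_i-L/2)^2<\sum_i(m_i-L/2)^2$. But $m'$ labels a configuration of the same sector, which contradicts minimality.

(ii) The case $N=1$ is immediate. For $N\ge2$, the minimizing configuration of $\{M'\}$ has

$$\kappa_1-\kappa_{N-1}\le2N+M-5,\qquad|\kappa_1+\kappa_{N-1}|\le1.$$

A particle of any spin can be appended at $\kappa_1+3$ or at $\kappa_{N-1}-3$. One of these numbers has magnitude at most $(2N+M+1)/2$. The added energy is then at most $k_*^2/2$. Q.E.D.

## Appendix C: Proof of Theorem 4

Let $p$, $q$ and $r=p+q$ be nonzero modulo $L$. The addition formula for the cotangent and its derivatives give

$$t(p)t(q)=t(r)[t(p)+t(q)]+\epsilon^2,\tag{C1}$$

$$t(p)v(q)=t(r)v(q)+v(r)[t(p)+t(q)],\tag{C2}$$

$$v(p)v(q)=v(r)[v(p)+v(q)]+2t(r)v(r)[t(p)+t(q)].\tag{C3}$$

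Fix distinct $x_2,\dots,x_N$. At $x_1=x_j$ we have $T_1\psi=b_j$ and $T_j\psi=-P_{1j}b_j$, while all other $T_i\psi$ vanish. These are the terms that $\mathcal P$ removes. For any weight $w(x_1)$, therefore,

$$\begin{aligned}
E\sum_{x_1}w\psi={}&\sum_{x_1}w\Big[\sum_iT_i+N\left(\tfrac12\pi^2-s\right)+\sum_{i<j}2(2+P_{ij})v(x_i-x_j)\Big]\psi\\
&-\sum_{j\ge2}w(x_j)(1-P_{1j})b_j.
\end{aligned}\tag{C4}$$

We will repeatedly use

$$[2(2+P_{1j})-(1-P_{1j})]\,b_j=3\beta_j.\tag{C5}$$

The choice $w=1$ gives (4.3) at once.

Now take $w=t(x_1-y)$ or $w=v(x_1-y)$. The terms involving only particles $3,\dots,N$ give $H''a$ or $H''b$. The $j=2$ term in the last sum of (C4) is zero. The remaining terms are of two kinds.

*Terms involving a third particle.* For $j\ge3$, Eqs. (C2) and (C3) with $p=x_1-y$ and $q=x_j-x_1$ give

$$\sum_{x_1}t(x_1-y)v(x_1-x_j)\psi=-t_jb_j+v_j(a-a_j),$$

$$\sum_{x_1}v(x_1-y)v(x_1-x_j)\psi=v_j(b+b_j)-2t_jv_j(a-a_j).$$

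Multiply these by $2(2+P_{1j})$. Then add the interaction of the pair $(2,j)$ and the last term of (C4). By (C5), the contribution to $Ea$ is $v_jA_ja-3t_j\beta_j$, and the contribution to $Eb$ is

$$v_j(8+2P_{1j}+2P_{2j})b+3v_j\beta_j-4t_jv_j(2+P_{1j})(a-a_j).$$

Since $1+P_{12}$ commutes with $P_{1j}+P_{2j}$, applying it gives the sums in (4.2).

*Terms involving only particles 1 and 2.* We suppress the other coordinates and put

$$c=\sum_xt(x-y)v(x-y)\psi(x,y),\qquad d=\sum_xv(x-y)^2\psi(x,y).$$

The interaction contributes $2(2+P_{12})c$ to $Ea$ and $2(2+P_{12})d$ to $Eb$.

For $T_1$, sum (C2) and (C3) over $p\ne0,r$ at fixed $r$. In these sums $\sum t(p)=\sum t(q)=-t(r)$ and $\sum v(p)=\sum v(q)=s-v(r)$. The contributions are therefore $sa-3c$ to $Ea$ and $(2s+4\epsilon^2)b-6d$ to $Eb$.

For $T_2$, put $p=x-y$ and $q=y-y'$, and sum against $\psi(x,y')$ over $x\ne y$ and $y'\ne y$. Using $\psi(y,x)=-P_{12}\psi(x,y)$, the three terms of (C2) give

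$$\begin{aligned}
\sum t(r)v(q)\psi&=T_2a-P_{12}c,\\
\sum v(r)t(q)\psi&=\tau_2b-P_{12}c,\\
\sum v(r)t(p)\psi&=\tau_2P_{12}b-c.
\end{aligned}$$

The terms in $c$ remove $x=y$ in the first two lines and $y'=y$ in the third. The total coefficient of $c$ in $Ea$ is

$$2(2+P_{12})-3-1-2P_{12}=0.$$

What remains is $[s+T_2+2(\pi^2/2-s)]a+\tau_2\beta$. This proves (4.1).

The contribution of $T_2$ to $Eb$ has the kernel $v(x-y)v(y'-y)$, which is symmetric in $x$ and $y'$. It is therefore annihilated by $1+P_{12}$. The terms in $d$ also cancel, because

$$(1+P_{12})[2(2+P_{12})-6]=0.$$

What remains is $[2s+4\epsilon^2+2(\pi^2/2-s)]\beta$. This proves (4.2). Q.E.D.

## Appendix D: Proof of Theorem 5

For $N=2$ there is nothing to prove, so let $N\ge3$.

*Proof of (4.4).* Fix $j$ and put $f=\sqrt{v_j}\,a$ and $h=\sqrt{v_j}\,\beta$, so that $P_{12}h=h$. Since $v_j$ commutes with $X_j$, it suffices to show

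$$\mathrm{Re}\left[\langle f,(A_j-1.7)f\rangle+0.3\langle h,(B_j-3)h\rangle-0.3\langle h,t_jG_jf\rangle\right]\ge0.\tag{D1}$$

Decompose $f$ and $h$ according to $K_j=\pm1$, and according to the irreducible representations of the permutations of the spins $1,2,j$. In the mixed representation choose

$$P_{2j}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad P_{1j}=\frac12\begin{pmatrix}-1&\sqrt3\\\sqrt3&1\end{pmatrix}.$$

There $h$ is proportional to $e=(1,-\sqrt3)/2$. Since $(2+P_{1j})e=(0,-\sqrt3)$, we have $\langle e,G_jf\rangle=-8\sqrt3(1-K_j)f^{(2)}$, where $f^{(2)}$ is the second component. The Hermitian part of $A_j$, and $B_j$ restricted to $P_{12}=1$, are as follows.

| Spin representation | $A_j$, $K_j=+1$ | $A_j$, $K_j=-1$ | $B_j$, $K_j=+1$ | $B_j$, $K_j=-1$ |
|---|---|---|---|---|
| symmetric | $18$ | $6$ | $6$ | $18$ |
| antisymmetric | $2$ | $6$ | absent | absent |
| mixed | $\begin{pmatrix}12&\sqrt3\\\sqrt3&2\end{pmatrix}$ | $\begin{pmatrix}6&\sqrt3\\\sqrt3&12\end{pmatrix}$ | $9$ | $3$ |

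In the symmetric representation $G_j=24(1+K_j)$. The operator $t_j$ has norm at most one, commutes with the spin exchanges, and reverses $K_j$. Writing $f_\pm$ and $h_\pm$ for the parts with $K_j=\pm1$, we see that only two blocks couple $f$ to $h$.

The symmetric block is at least

$$16.3\|f_+\|^2+4.5\|h_-\|^2-14.4\|f_+\|\,\|h_-\|\ge0.$$

For the mixed block, $4.3\times0.7>3$ gives $\mathrm{Re}\langle f_-,(A_j-1.7)f_-\rangle\ge9.6\|f_-^{(2)}\|^2$. This block is therefore at least

$$9.6\|f_-^{(2)}\|^2+1.8\|h_+\|^2-4.8\sqrt3\,\|f_-^{(2)}\|\,\|h_+\|,$$

which is a perfect square.

The uncoupled blocks are nonnegative by the table. For the mixed $f_+$ this follows from $10.3\times0.3>3$. This proves (D1), and summing over $j$ gives (4.4).

*Proof of (4.5).* We adapt the eigenvector argument that Montgomery and Vaughan [9] used for Hilbert's inequality. Fix distinct $x_2,\dots,x_N$. Let $C_{ij}=t(x_i-x_j)$ for $i,j\ge2$, and define diagonal matrices by

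$$W_i=\sum_jC_{ij},\qquad R_i=\sum_jC_{ij}^2,\qquad D_i=\Big(3\sum_{j\ge2}v(x_i-x_j)\Big)^{1/2}.$$

By (C1), for $i\ne j$,

$$(C^\dagger C)_{ij}=-(W_i-W_j)C_{ij}+2C_{ij}^2-(N-3)\epsilon^2,$$

while $(C^\dagger C)_{ii}=R_i$. The matrix with entries $C_{ij}^2$ is at most $R$, and the matrix with all entries equal to one is nonnegative. Hence

$$C^\dagger C+[W,C]\le3R+(N-3)\epsilon^2\le D^2.$$

Let $\xi$ be an eigenvector of the Hermitian matrix $\pm iC-D$, with eigenvalue $\lambda$. Since $W$ commutes with $D$, we have $\langle\xi,[W,C]\xi\rangle=0$. Thus

$$\|(\lambda+D)\xi\|^2=\|C\xi\|^2\le\|D\xi\|^2,$$

which forces $\lambda\le0$. It follows that $\pm iC\le D$, and so $\|D^{-1/2}CD^{-1/2}\|\le1$.

By the antisymmetry of $\psi$,

$$\Big\langle a,\sum_{j\ge3}t_j\beta_j\Big\rangle=\frac1{N-1}\sum_{i,j\ge2}\langle a_i,C_{ij}\beta_j\rangle.$$

Apply the matrix bound for each set of positions and spins, and then the Cauchy–Schwarz inequality. The magnitude of the right side is at most

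$$\frac1{N-1}\Big(\sum_i\langle a_i,D_ia_i\rangle\Big)^{1/2}\Big(\sum_i\langle\beta_i,D_i\beta_i\rangle\Big)^{1/2}.$$

Each sum has $N-1$ equal terms, and $D_2=\sqrt{3V}$. This is (4.5). Q.E.D.
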